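\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\omg}{{\omega_1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\title{A simple Hausdorff Lindel\"of space that is not a $D$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define, in ZFC, a Hausdorff space of size continuum which is not a $D$-space although its finite powers are hereditarily Lindel\"of. The definition involves no recursion and the verification takes about a page. Under CH the space has size $\omega_1$, so the theorem that Soukup and Szeptycki proved from $\diamondsuit$ follows. The space is not even dually discrete.
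\end{abstract}

\maketitle

\section{Introduction}

A \emph{neighbourhood assignment} on a space $X$ attaches to each point $x$ an open set $U_x\ni x$, and a set $D\subseteq X$ is a \emph{kernel} of the assignment if $\bigcup_{x\in D}U_x=X$. We are concerned with the following property, which goes back to van Douwen and Pfeffer \cite{vD}, and with a weakening of it studied in \cite{AJW}.

\begin{dfn}
A $T_1$ space is a \emph{$D$-space} if all of its neighbourhood assignments have closed discrete kernels. It is \emph{dually discrete} if all of them have discrete kernels.
\end{dfn}

Van Douwen's problem asks for a regular Lindel\"of space that is not a $D$-space; its history is told in \cite{E,G}. Soukup and Szeptycki \cite{SSz} obtained a Hausdorff example. They showed that \emph{under $\diamondsuit$ there is a hereditarily Lindel\"of Hausdorff space of size $\omg$ which is not a $D$-space and whose finite powers are Lindel\"of}. Their space is built by a recursion of length $\omg$ whose inductive hypotheses refer to elementary submodels. They later adapted the method to get a regular hereditarily Lindel\"of space that is not strongly $D$ \cite{SSz2}. Recently Tsaban \cite{T} constructed a regular hereditarily Lindel\"of non-$D$-space from CH. His recursion, also of length $\omg$, produces points together with dense open sets that later points must enter, and it is verified by an approximation argument. Versions with Lindel\"of powers, and versions assuming only $\dd=\omg$, are announced in \cite[Section 4]{T}.

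Here we give a short proof of the Soukup--Szeptycki theorem. We let each real $x$ name a countable set $A_x$ of reals, make the sets $\{x:p\notin A_x\}$ open, and keep only those reals that name discrete sets. In ZFC the result is a Hausdorff space of size $\cc$ which is not dually discrete and whose finite powers are hereditarily Lindel\"of. The only tool we need is the $\Delta$-system lemma, and $\diamondsuit$ serves only to give $\cc=\omg$. The example also answers \cite[Problem 11]{SSz2}, which asks for a hereditarily Lindel\"of $T_1$ space that is not dually discrete. It is not regular, so it does not give Tsaban's theorem.

Several ingredients are borrowed. From \cite{SSz} we take the idea of refining a second countable topology by the sets of the offending assignment, the reduction to disjoint families of finite sets, and the observation that a closed discrete set cannot meet every member of such a family if the family accumulates. Treating points as countable sets, with the assignment $p\mapsto\{x:p\notin x\}$, is as in \cite[Lemma 2.5]{T}. The passage from hereditary separability to the hereditary Lindel\"of property in finite powers is modelled on Zenor's duality \cite{Z}. What is new is that the accumulation need not be arranged by a recursion. It comes from the hereditary separability of the powers of an ambient space, and this holds simply because the sets $A_x$ are countable.

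Section \ref{pre} contains two elementary observations and Section \ref{constr} contains the example; together they make up the whole proof. Section \ref{further} recovers the other properties established in \cite{SSz} and weakens CH to $\dd=\omg$. Section \ref{quest} records two questions.

\section{Preliminaries}\label{pre}

Regularity is not part of our definition of a Lindel\"of space. A subset of a space is \emph{discrete} if it is discrete in the subspace topology; it need not be closed. We use the $\Delta$-system lemma \cite{K} in the following form: given finite sets $G_\xi$ for $\xi<\omg$, there are an uncountable $I\subseteq\omg$ and a set $R$ such that $G_\xi\cap G_\eta=R$ for all distinct $\xi,\eta\in I$.

The first observation is standard.

\begin{fact}\label{sep}
Let $Z$ be a space.
\begin{enumerate}[(a)]
\item If $Z$ is not hereditarily separable, there are points $x_\xi$ and open sets $V_\xi\ni x_\xi$, for $\xi<\omg$, such that $x_\eta\notin V_\xi$ whenever $\eta<\xi$.
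\item If $Z$ is not hereditarily Lindel\"of, there are points $x_\xi$ and open sets $V_\xi\ni x_\xi$, for $\xi<\omg$, such that $x_\eta\notin V_\xi$ whenever $\eta>\xi$.
\end{enumerate}
\end{fact}

For (a), choose each point from a fixed non-separable subspace and outside the closure of the earlier points. For (b), fix an open family none of whose countable subfamilies has the same union, and choose each $V_\xi$ from it so that it contains a point $x_\xi$ missed by the earlier sets.

The second is a variant of the familiar fact that discrete subsets of a $T_1$ space without isolated points are nowhere dense.

\begin{lemma}\label{layers}
Every uncountable hereditarily separable space $Z$ has a countable subset which is not a union of finitely many discrete sets.
\end{lemma}

\begin{proof}
For $m<\omega$ let $Z_m$ be a countable dense subset of $Z\setminus\bigcup_{j<m}Z_j$. These sets are nonempty and pairwise disjoint, and an open set that meets $Z_{m+1}$ also meets $Z_m$. Put $S_m=Z_0\cup\dots\cup Z_m$. We show by induction on $m$ that \emph{if an open set $V$ meets $Z_m$, then $V\cap S_m$ is not covered by $m$ discrete sets}. Taking $V=Z$, it follows that $\bigcup_{m<\omega}Z_m$ is as required.

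The case $m=0$ is trivial. Suppose that $z\in V\cap Z_{m+1}$ and that $m+1$ discrete sets cover $V\cap S_{m+1}$. One of them, say $E$, contains $z$. Take an open $V'\subseteq V$ with $V'\cap E=\{z\}$. Then $V'$ meets $Z_m$. Since $z\notin S_m$, the set $V'\cap S_m$ is covered by the other $m$ discrete sets, contrary to the inductive hypothesis.
\end{proof}

\section{The Construction}\label{constr}

Fix countable sets $A_x\subseteq\R$, for $x\in\R$, such that
\begin{enumerate}[\textbf{A}(1)]
\item $x\notin A_x$ for every $x$, and
\item every countable subset of $\R$ equals $A_x$ for some $x$.
\end{enumerate}
To get them, partition $\R$ into uncountable pieces $P_D$ indexed by the $\cc$ many countable sets $D\subseteq\R$, and put $A_x=D\setminus\{x\}$ for $x\in P_D$. Then $A_x=D$ for any $x\in P_D\setminus D$.

\begin{dfn}
For $p\in\R$ let $U_p=\{x\in\R:p\notin A_x\}$. Let $Y$ be the set $\R$ with the topology generated by the Euclidean open sets and the sets $U_p$. Our example is the subspace
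\[
X=\{x\in Y: A_x\text{ is discrete in }Y\}.
\]
\end{dfn}

For finite $G\subseteq\R$ write $U_G=\{x\in\R:A_x\cap G=\emptyset\}$. The sets $W\cap U_G$, where $W$ is an open interval with rational endpoints, form a base of $Y$. For $x\in Y^k$ write $A(x)=\bigcup_{i<k}A_{x(i)}$.

The next lemma will be applied twice, once for each half of Fact \ref{sep}.

\begin{lemma}\label{delta}
Let $1\le k<\omega$, and for $\xi<\omg$ let $V_\xi$ be a neighbourhood of a point $x_\xi$ in $Y^k$. There are an uncountable $I\subseteq\omg$ and pairwise disjoint finite sets $F_\xi\subseteq\R$, $\xi\in I$, all of the same size, such that for $\xi,\eta\in I$,
\[
x_\eta\notin V_\xi\quad\text{implies}\quad A(x_\eta)\cap F_\xi\neq\emptyset .
\]
\end{lemma}

\begin{proof}
Shrinking $V_\xi$, we may assume that it is a product of basic sets $W_{\xi,i}\cap U_{G_{\xi,i}}$, $i<k$. Apply the $\Delta$-system lemma to the sets $G_\xi=\bigcup_{i<k}G_{\xi,i}$ to get $I$ and $R$, and put $F_\xi=G_\xi\setminus R$. Passing to an uncountable subset of $I$, we may assume that $|F_\xi|$, the intervals $W_{\xi,i}$ and the sets $G_{\xi,i}\cap R$ do not depend on $\xi\in I$.

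Suppose that $\xi,\eta\in I$ and $A(x_\eta)\cap F_\xi=\emptyset$, and let $i<k$. Because $x_\eta\in V_\eta$, the point $x_\eta(i)$ lies in $W_{\eta,i}=W_{\xi,i}$, and the set $A_{x_\eta(i)}$ misses $G_{\eta,i}\cap R=G_{\xi,i}\cap R$. This set also misses $G_{\xi,i}\setminus R\subseteq F_\xi$. Hence $x_\eta\in V_\xi$.
\end{proof}

\begin{thm}\label{mainthm}
\begin{enumerate}[(a)]
\item All finite powers of $Y$ are hereditarily separable.
\item All finite powers of $X$ are hereditarily Lindel\"of.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose that $Y^k$ is not hereditarily separable. Take $x_\xi$ and $V_\xi$ from Fact \ref{sep}(a), apply Lemma \ref{delta}, and let $\eta=\min I$. The countable set $A(x_\eta)$ meets each of the uncountably many disjoint sets $F_\xi$, $\xi\in I\setminus\{\eta\}$, which is impossible.

(b) Suppose that $X^k$ is not hereditarily Lindel\"of. Take $x_\xi\in X^k$ and $V_\xi$ from Fact \ref{sep}(b), extend each $V_\xi$ to an open subset of $Y^k$, and apply Lemma \ref{delta}. Then
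\[
A(x_\eta)\cap F_\xi\ne\emptyset\quad\text{for all }\xi<\eta\text{ in }I. \tag{$*$}
\]
In particular the common size $n$ of the sets $F_\xi$ is positive. Let $z_\xi\in Y^n$ enumerate $F_\xi$. The space $\{z_\xi:\xi\in I\}$ is uncountable, and it is hereditarily separable by (a). By Lemma \ref{layers} there is a countable $J\subseteq I$ such that $S=\{z_\xi:\xi\in J\}$ is not a finite union of discrete sets.

Pick $\eta\in I$ above all elements of $J$. By $(*)$, $S$ is the union of the sets
\[
S_{i,j}=\{z\in S: z(j)\in A_{x_\eta(i)}\}\qquad(i<k,\ j<n).
\]
The $j$th projection is continuous, and it is one-to-one on $S$ because the sets $F_\xi$ are disjoint. It maps $S_{i,j}$ into $A_{x_\eta(i)}$, which is discrete because $x_\eta(i)\in X$. So every $S_{i,j}$ is discrete, contradicting the choice of $S$.
\end{proof}

The main result follows at once.

\begin{cor}\label{maincor}
$X$ is a Hausdorff space of size $\cc$ whose finite powers are hereditarily Lindel\"of. It is not dually discrete, and hence not a $D$-space. Under CH, and in particular under $\diamondsuit$, it has size $\omg$.
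\end{cor}

\begin{proof}
The topology of $X$ refines the Euclidean one, so it is Hausdorff. By \textbf{A}(2) every singleton equals $A_x$ for some $x$, and such an $x$ lies in $X$; thus $|X|=\cc$. The powers were handled in Theorem \ref{mainthm}(b).

By \textbf{A}(1), $p\mapsto U_p\cap X$ is a neighbourhood assignment on $X$. Let $D\subseteq X$ be discrete. Then $D$ is countable by Theorem \ref{mainthm}(a), so $D=A_x$ for some $x\in\R$. As $D$ is discrete in $Y$, we have $x\in X$. But $x\notin U_p$ for every $p\in D$, so $D$ is not a kernel.
\end{proof}

\section{Further properties}\label{further}

Soukup and Szeptycki show that their space has three more properties. It has \emph{countable $\Psi$-weight}: there is a countable open family such that each singleton is an intersection of members of the family. It is \emph{dually second countable}: every neighbourhood assignment has a second countable kernel. Finally, each of its subspaces is an \emph{$(\varepsilon)$-space}: every open $\omega$-cover contains a countable $\omega$-cover, where an $\omega$-cover is a family such that each finite set of points lies in a single member. Our space has these properties too.

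\begin{prop}\label{more}
\begin{enumerate}[(a)]
\item $X$ has countable $\Psi$-weight.
\item Countable subspaces of $X$ are second countable, and $X$ is dually second countable.
\item Every subspace of $X$ is an $(\varepsilon)$-space.
\item $X^\omega$ is hereditarily Lindel\"of.
\end{enumerate}
\end{prop}

\begin{proof}
The rational intervals witness (a).

For (b), let $S\subseteq X$ be countable and put $T=\bigcup_{x\in S}A_x$. If $p\notin T$ then $S\subseteq U_p$. So the topology of $S$ is generated by the rational intervals and the countably many sets $U_p$ with $p\in T$. As $X$ is Lindel\"of, every neighbourhood assignment has a countable, and therefore second countable, kernel.

Part (c) is the easy direction of a theorem of Gerlits and Nagy \cite{GN}. If $\mathcal U$ is an open $\omega$-cover of $S\subseteq X$, then $\{U^k:U\in\mathcal U\}$ covers the Lindel\"of space $S^k$ for each $k\geq1$. The members of $\mathcal U$ used in countable subcovers, one subcover for each $k$, form a countable $\omega$-cover.

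For (d), write a family of basic open subsets of $X^\omega$ as $\bigcup_{k\geq 1}\mathcal U_k$, where the members of $\mathcal U_k$ depend only on the first $k$ coordinates. By Theorem \ref{mainthm}(b), each $\mathcal U_k$ has a countable subfamily with the same union.
\end{proof}

The feature that makes the proof short also rules out regularity.

\begin{prop}\label{notreg}
$X$ is not regular.
\end{prop}

\begin{proof}
Let $S$ be a countable dense subset of $X$. By the proof of Proposition \ref{more}(b), the basic sets $W\cap U_G\cap X$ have only countably many traces on $S$, and hence only countably many closures in $X$. If $X$ were regular, the interiors of these closures would form a countable base, and $X$ would be metrizable. But metrizable spaces are $D$-spaces (see \cite{G}).
\end{proof}

Some hypothesis is needed for an example of size $\omg$. A Lindel\"of space of size less than the dominating number $\dd$ is Menger, and Menger $T_1$ spaces are $D$-spaces by a theorem of Aurichi \cite{A}. So, as noted in \cite{SSz,T}, an example of size $\omg$ requires $\dd=\omg$. The converse is announced for regular spaces in \cite{T}. For Hausdorff spaces it can be read off from $X$, with all finite powers hereditarily Lindel\"of.

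\begin{prop}
If $\dd=\omg$, then $X$ has a subspace of size $\omg$ which is not a $D$-space.
\end{prop}

\begin{proof}
We first claim that for each countable $S\subseteq X$ there are points $h(S,\gamma)\in X$, $\gamma<\omg$, such that every closed discrete subset of the space $S$ is contained in some $A_{h(S,\gamma)}$. By Proposition \ref{more}(b), each $s\in S$ has a decreasing neighbourhood base $\{B_n(s):n<\omega\}$ in $S$. For $f\colon S\to\omega$ the set
\[
D_f=S\setminus\bigcup_{s\in S}\bigl(B_{f(s)}(s)\setminus\{s\}\bigr)
\]
is discrete, and $f\le g$ implies $D_f\subseteq D_g$. If $D$ is closed discrete in $S$, then $D\subseteq D_f$ for any $f$ such that $B_{f(s)}(s)\cap D\subseteq\{s\}$ for all $s\in S$. Since $\dd=\omg$, there are functions $f_\gamma\colon S\to\omega$, $\gamma<\omg$, such that every $f\colon S\to\omega$ is everywhere bounded by one of them. Choosing $h(S,\gamma)$ with $A_{h(S,\gamma)}=D_{f_\gamma}$ proves the claim.

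Now define an increasing sequence of countable sets by
\[
S_\alpha=\{h(S_\beta,\gamma):\beta,\gamma<\alpha\}\qquad(\alpha<\omg),
\]
and let $X'$ be its union. A closed discrete subset $D$ of $X'$ is countable, so it is a closed discrete subset of some $S_\beta$. Hence $D\subseteq A_x$ for some $x=h(S_\beta,\gamma)\in X'$, and $x\notin\bigcup_{p\in D}U_p$. Thus $X'$ is not a $D$-space. Finally $|X'|\le\omg$, and $X'$ is uncountable because countable $T_1$ spaces are $D$-spaces.
\end{proof}

\section{Questions}\label{quest}

Corollary \ref{maincor} settles the Hausdorff version of van Douwen's problem in ZFC, while the regular example of \cite{T} uses CH. This leaves the following form of the problem.

\begin{question}
Does ZFC prove that some regular Lindel\"of space is not a $D$-space?
\end{question}

In view of Proposition \ref{notreg}, our example also says nothing about the regular case of the question on dual discreteness raised in \cite{AJW}.

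\begin{question}
Is there, at least consistently, a regular hereditarily Lindel\"of space that is not dually discrete?
\end{question}

\end{document}
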